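# Affine Berenstein–Zelevinsky data for every convex order, and the partitions of affine MV polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naito, Sagaki and Saito described the Berenstein–Zelevinsky (BZ) data of type $A_{l-1}^{(1)}$ in terms of aperiodic multisegments. We extend their theorem to a family of parametrizations that also contains the affine PBW parametrization for every convex order, imaginary roots included. Conversely, we recover the decorated affine Mirković–Vilonen (MV) polytope from the BZ datum. Each decorating partition is given by alternating sums of four components of that datum.

## 1. Introduction

### 1.1 Known results

Fix $l\ge2$. Identify $\Delta=\{(i,j)\in\mathbb Z^2:i<j\}$ with the positive roots $\alpha_i+\dots+\alpha_{j-1}$ of type $A_\infty$. Reducing indices modulo $l$ gives a positive root $\overline{(i,j)}$ of type $A_{l-1}^{(1)}$. This root is real if $i\not\equiv j$, and $\overline{(i,i+kl)}=k\delta$.

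An *array* is a function $a:\Delta\to\mathbb N$ whose *width* $\sup\{j-i:a_{ij}\neq0\}$ is finite. Its weight $\nu(a)$ has coordinates $\nu_p=\sum_{i\le p<j}a_{ij}$. Let $\mathcal B$ be the set of arrays with $a_{i+l,j+l}=a_{ij}$.

The *Toeplitz array* of a partition $\lambda$ has $a_{i,i+k}=\operatorname{mult}_k(\lambda)$, the number of parts equal to $k$. Let $z(a)$ be the partition of the largest Toeplitz array $\le a$. The array $a$ is *aperiodic* if $z(a)=\emptyset$.

A *Maya diagram* is a set $A=\{\dots<k_{r-1}<k_r\}\subset\mathbb Z$ such that, for some $u$, we have $k_q=q$ for all $q\le u$. Let $\mathcal{BZ}$ be the set of affine BZ data $(M_A)$ of [NSS1, NSS2], normalized by $M_{\mathbb Z_{\le p}}=0$. It is denoted $(\mathcal{BZ}^e_{\mathbb Z})^\sigma$ in [NSS2]. Put
$$
\Phi(a)_A=-\sum_{q=u+1}^r\sum_{i<k_q}a_{i,k_q}+\min_{(c_{pq})}\sum_{q=u+1}^r\sum_{p<q}a_{c_{pq},\,c_{pq}+q-p}. \tag{1}
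$$
The minimum is over integers $(c_{pq})_{p\le q\le r}$ with $c_{pp}=k_p$, $c_{pq}\le c_{p,q+1}$ and $c_{pq}<c_{p+1,q}$. Only entries $a_{ij}$ with $u<j\le k_r$ occur in (1).

The main theorem of [NSS2], strengthened by the connectedness theorem of [NSS3], is as follows.

**Theorem (Naito–Sagaki–Saito).** *For $l\ge3$, the map $\Phi$ is a crystal isomorphism from the aperiodic arrays in $\mathcal B$ onto $\mathcal{BZ}$.*

Bijectivity for $l=2$ follows from the case $l=4$ by taking fixed points of the shift by $2$. For $b\in B(\infty)$, let $\mathbf m(b)$ be its aperiodic array, and put $M(b)=\Phi(\mathbf m(b))$.

The main later results are these.

- Muthiah [Mu] realized these BZ data by valuations on double MV cycles, including the case $l=2$.
- Baumann, Kamnitzer and Tingley [BKT] attached to $b$ an MV polytope decorated by partitions. It encodes a Lusztig datum for every convex order.
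- Muthiah and Tingley [MT], building on [TW], showed that these Lusztig data are the affine PBW data. Their partitions are the transposes of those of [BKT], whose convention we follow.
- For $l=2$, the polytopes are described explicitly in [BDKT]. Their partitions are read from Littelmann paths in [BG], and they are matched with Kleshchev multipartitions in [A+].

Muthiah asked for an explicit bijection between affine BZ data and PBW data. He pointed out that extremal weights do not suffice and that it was unclear how to recover the imaginary part. The introductions of [BKT] and [NSS3] also list the relation between the two models as open. I know of no earlier solution. We give one for all $l$, in both directions.

### 1.2 From Lusztig data to BZ data

A *convex order* is a total order on the positive roots, with the multiples of $\delta$ tied, in which $\alpha+\beta$ lies between $\alpha$ and $\beta$.

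Let $\rho:\mathbb Z\to\{1,\dots,g\}$ be surjective and $l$-periodic. Call a pair $(i,j)$, and its image $\overline{(i,j)}$,

- *low* if $\rho(i)>\rho(j)$,
- *inner* if $\rho(i)=\rho(j)$,
- *high* if $\rho(i)<\rho(j)$.

Low and high pairs are *outer*. We call $\rho$ a *framing* of an affine convex order $\prec$ if low roots precede inner roots and inner roots precede high roots. Every convex order has the trivial framing, with $g=1$. It also has a unique *full* framing, with $g=l$, which records its spherical chamber [BKT, §1].

The sets $\rho^{-1}(r)$ are the *blocks*. Put $S_r=\{j:\rho(j)>r\}$. Enumerating block $r$ increasingly as $(i_c)_{c\in\mathbb Z}$, define the *block array* $a^{[r]}$ by $a^{[r]}_{cd}=a_{i_c,i_d}$.

A *lift* of $(\prec,\rho)$ is a total order $\lhd$ on $\Delta$ obeying two rules.

- Two pairs with different images, not both inner, are ordered as their images.
- Two pairs within one block are ordered *reverse lexicographically*: $(i,j)\lhd(i',j')$ if $i>i'$, or if $i=i'$ and $j>j'$.

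Lifts exist, since all remaining ties can be broken reverse lexicographically. They are convex: if $i<j<k$ are not all in one block, the three pairs they form are ordered as their images. The rules compare any two pairs with a common endpoint, so on a finite interval all lifts differ only by commutation moves.

A finitely supported array $a$ is the $\lhd$-Lusztig datum of an element $b_\lhd(a)$ of $B(\infty)$ in finite type $A$. Let $R(a)$ be the Lusztig datum of this element for the reverse lexicographic order. Thus $R$ is Lusztig's transition map [Lu1]. It is a composite of commutations and of the moves that reverse three consecutive roots $\alpha,\alpha+\beta,\beta$ and set
$$
a'_{\alpha+\beta}=\min(a_\alpha,a_\beta),\qquad a'_\alpha=a_\alpha+a_{\alpha+\beta}-a'_{\alpha+\beta},\qquad a'_\beta=a_\beta+a_{\alpha+\beta}-a'_{\alpha+\beta}.
$$
For a finite interval $J$, let $a^J$ be the truncation of $a$ to pairs in $J$.

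For $S\subset\mathbb Z$, define a linear form on the root lattice of type $A_\infty$ by
$$\theta_S(i,j)=[j\in S]-[i\in S].$$
If $S$ is $l$-periodic and $S\ne\emptyset,\mathbb Z$, then $\theta_S$ descends to a form $\gamma_S$ on the affine root lattice. The $\gamma_S$ are the spherical chamber coweights. We write $\lambda_S(b)$ for the partition that [BKT] attaches to $b$ and $\gamma_S$, and set $\lambda_\emptyset(b)=\emptyset$.

**Theorem A.** *Let $\rho$ be a framing of a convex order $\prec$.*

1. *For $a\in\mathcal B$, the arrays $R(a^J)$ stabilize entrywise as $J$ exhausts $\mathbb Z$. Their limit defines a weight-preserving bijection $\Psi:\mathcal B\to\mathcal B$, and $z(\Psi(a))=z(a^{[g]})$.*

2. *The finite type BZ data of the elements $b_\lhd(a^J)$ stabilize componentwise, with limit $\Phi\Psi(a)$. The map*
$$\Phi\Psi:\{a\in\mathcal B:\ a^{[g]}\text{ is aperiodic}\}\longrightarrow\mathcal{BZ}$$
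*is a bijection.*

3. *Let $\rho$ be the full framing, and let $b\in B(\infty)$ have real Lusztig datum $(c_\beta)$ for $\prec$. Put*
$$a_{ij}=c_{\overline{(i,j)}}\quad(i\not\equiv j),\qquad a_{i,i+kl}=\operatorname{mult}_k\big(\lambda_{S_{\rho(i)}}(b)\big). \tag{2}$$
*Then $\Psi(a)=\mathbf m(b)$ and $\Phi\Psi(a)=M(b)$. So $\Phi\Psi$ is the crystal isomorphism from PBW data to BZ data.*

4. *In (3), suppose that $\prec$ is one-row, meaning that every real root is finitely far from an end. Let $N\geq1$ be such that all $\beta$ with $c_\beta\ne0$ are among the first $N$ or last $N$ roots, and the partitions in (2) have parts at most $N$. Then for $\mathbb Z_{\le u}\subset A\subset\mathbb Z_{\le v}$,*
$$M(b)_A=\Phi(R(a^J))_A\qquad\text{whenever } J\supset[u-65lN^2,\ v+65lN^2].$$

For $g=1$, the map $\Psi$ is the identity and part 2 is the Naito–Sagaki–Saito bijection, which we use as an input. The window in part 4 does not depend on the multiplicities. So each $M(b)_A$ is a single tropical rational function of the $c_\beta$ and the part multiplicities allowed there.

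### 1.3 From BZ data to the decorated polytope

For $S\subset\mathbb Z$ and $u<v$, let $S^{u,v}$ be the Maya diagram $\mathbb Z_{\le u}\cup\{j\in S:u<j<v\}$.

An *$l$-core* is a Maya diagram $S$ with $S-l\subset S$. If $S$ is an $l$-core or the complement of one, define a form on the affine root lattice by $\bar\theta_S(\alpha_p)=\sum_{q\equiv p}\theta_S(\alpha_q)$.

**Theorem B.** *Let $b\in B(\infty)$ have a weight of height $h$, and put $M=M(b)$.*

1. *Let $S$ be an $l$-core or the complement of one. Choose $u<v$ so that the indicator of $S$ is constant on $\mathbb Z_{\le u+h}$ and on $\mathbb Z_{\ge v-h}$. Then*
$$\max_{\operatorname{Pol}(b)}\bar\theta_S=-M_{S^{u,v}}.$$
*These values determine the MV polytope $\operatorname{Pol}(b)$.*

2. *Let $S\neq\emptyset,\mathbb Z$ be $l$-periodic, and let $k\ge1$. Choose $k$-element sets $P\subset S$ and $Q\subset\mathbb Z\setminus S$, and integers $u,v$, with*
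$$u+h<\min P,\qquad \max P+h<\min Q,\qquad \max Q+h<v.$$
*Put $A=S^{u,v}$ and $\lambda=\lambda_S(b)$. Then*
$$\sum_i\min(k,\lambda_i)=M_{A\setminus P}+M_{A\cup Q}-M_A-M_{(A\setminus P)\cup Q}. \tag{3}$$

The left side of (3) is the total length of the first $k$ columns of $\lambda$, so (3) determines $\lambda$. Theorem A followed by Theorem B therefore computes the transition between any two affine PBW parametrizations in type $A$.

## 2. Background

A *module* is a graded $\mathbb C[x,y]$-module with $\deg x=1$ and $\deg y=-1$. The grading is by $\mathbb Z$ in finite type and by $\mathbb Z/l$ in affine type. Unless stated otherwise, modules are finite-dimensional and $x,y$ are nilpotent. These are the nilpotent modules over the preprojective algebra. Put $t=xy$.

*Edge $j$* joins the vertices $j-1$ and $j$. It carries the maps $x:T_{j-1}\to T_j$ and $y:T_j\to T_{j-1}$. An *$x$-string* $(i,j)$ is the indecomposable graded $\mathbb C[x]$-module on the vertices $i,\dots,j-1$. The *$x$-type* of a module is the array of multiplicities of its $x$-strings.

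Crawley-Boevey's formula [CB] reads
$$\dim\operatorname{Ext}^1(X,Y)=\dim\operatorname{Hom}(X,Y)+\dim\operatorname{Hom}(Y,X)-(\underline{\dim}X,\underline{\dim}Y), \tag{4}$$
where $(\mu,\nu)=\sum_j(\mu_j-\mu_{j-1})(\nu_j-\nu_{j-1})$.

By [KS], the elements $b\in B(\infty)$ index the irreducible components of the module varieties. Let $T$ be a general module for $b$, with dimension vector $\nu(b)$. Then $\varepsilon_p(b)$ and $\varepsilon_p^*(b)$ are the dimensions of the head and the socle of $T$ at vertex $p$. The polytope $\operatorname{Pol}(b)$ is the convex hull of the dimension vectors of the submodules of $T$. Our unstarred operators are the starred operators of [NSS2].

We use the following known facts.

**(K1) Paths** (both types; [BKT, TW]). For each convex order, $\operatorname{Pol}(b)$ has a unique edge path from $0$ to $\nu(b)$ whose edges are positive multiples of roots in decreasing order. The edge lengths give the Lusztig datum. In affine type the datum also includes $\lambda_{S_1},\dots,\lambda_{S_{l-1}}$ for the full framing, and their total size is the length of the $\delta$-edge.

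Consequently, the datum is unchanged if we change the order while preserving its restriction to the support of the datum and, in affine type, the full framing.

If a linear form is $\ge0$ on a terminal segment of the order and $\le0$ on its complement, then its maximum on $\operatorname{Pol}(b)$ is attained on this path. The maximum is thus the sum of its positive values on the edges of the path.

**(K2) Crystal operators** (both types; [BK, BKT], [MT, §3]). If $\alpha_p$ is minimal, its multiplicity is $\varepsilon_p(b)$, and $\tilde e_p,\tilde f_p$ change only this multiplicity. If moreover $\varepsilon_p(b)=0$, the Saito reflection is
$$\sigma_pb=\tilde f_p^{\,\varepsilon_p^*(b)-(\alpha_p,\nu(b))}(\tilde e_p^*)^{\varepsilon_p^*(b)}b.$$
Its datum is obtained by applying $s_p$ to the datum of $b$ and to the order, with $\alpha_p$ becoming maximal. In affine type, $\lambda_{s_pS_r}(\sigma_pb)=\lambda_{S_r}(b)$, where $s_p$ acts on $\mathbb Z$ by swapping $q$ and $q+1$ for all $q\equiv p$.

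The mirror statements hold for a maximal $\alpha_p$, with starred and unstarred operators exchanged. The mirror reflection $\sigma_p^*$ is inverse to $\sigma_p$.

**(K3) Filtrations** (finite type; [BK, BKT]). Each terminal segment of a convex order $\lhd$ defines a submodule of $T$ that depends only on the segment. In the resulting filtration, the subquotient at $\beta$ is $L_\beta^{\oplus a_\beta}$, where $a$ is the Lusztig datum. The module $L_\beta$ has dimension vector $\beta$ and only scalar endomorphisms. Its submodules have dimension vectors that are sums of roots $\unlhd\beta$. Also, $\operatorname{Hom}(L_\beta,L_\alpha)=0$ for $\alpha\lhd\beta$.

On an interior edge $k$ of $L_{ij}$, exactly one of $x,y$ is nonzero. The condition on submodules says which:
$$x\neq0\text{ on edge }k\iff(k,j)\lhd(i,k). \tag{5}$$

For the reverse lexicographic order, the $L_{ij}$ are $x$-strings. The filtration then splits over $\mathbb C[x]$, because a nonsplit extension of strings with quotient $(i,j)$ and submodule $(i',j')$ requires $i<i'$. So this Lusztig datum is the general $x$-type $\mathbf m(b)$, and $R(a)=\mathbf m(b_\lhd(a))$.

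By [Ka, BFZ, Sa], the finite type BZ datum is
$$M(b)_A=-\max_{\operatorname{Pol}(b)}\theta_A=\Phi(\mathbf m(b))_A. \tag{6}$$

**(K4) Imaginary data** (affine type; [BKT, §1]). Let $\gamma$ be a spherical chamber coweight. A module of dimension $k\delta$ is a *$\gamma$-core* if $\theta(\underline{\dim}X)\le0$ for all its submodules $X$ and all $\theta$ near $\gamma$ with $\theta(\delta)=0$. There is a unique component $I(\gamma,k)$ in dimension $k\delta$ whose general point is an indecomposable $\gamma$-core.

If the real Lusztig datum of $b$ vanishes, then $T$ is a direct sum of general points of the components $I(\gamma_{S_r},k)$. Here $1\le r<l$, and $k$ runs over the parts of $\lambda_{S_r}(b)$.

**(K5) Multisegments** ([Lu2, §15], [LTV], [Sa], [NSS2, §§2.4, 5]). In finite type, the operators act on $a=\mathbf m(b)$ as follows. We have
$$\varepsilon_q(a)=\max_{k\ge1}\sum_{n\ge k}(a_{q,q+n}-a_{q+1,q+1+n}). \tag{7}$$
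The operator $\tilde f_q$ replaces one $(q+1,q+k)$ by $(q,q+k)$, for the least maximizing $k$. If $k=1$, it creates $(q,q+1)$. If $\varepsilon_q>0$, the operator $\tilde e_q$ does the reverse, for the greatest maximizing $k$. The starred operators obey the mirror rule on right endpoints.

In affine type, $\mathbf m(b)$ is again the general $x$-type. An operator with index $p$ applies the same rule at all $q\equiv p$.

## 3. Preparatory lemmas

### 3.1 Locality

Two arrays *agree on* $[u,v]$ if they have the same entry at every $(i,j)$ such that $[i,j]$ meets $[u,v]$. We write $a^n\to a$ if, on each finite interval, $a^n$ agrees with $a$ for all large $n$.

A *round* is an operator $\prod_q\tilde f_q^{\,n_q}$ or $\prod_q(\tilde f_q^*)^{n_q}$, where $q$ runs over one residue class modulo an integer $\ge2$. Negative powers denote powers of $\tilde e_q$ or $\tilde e_q^*$, and are assumed not to give zero. The factors act on disjoint sets of entries.

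**Lemma 1.** *Let $a$ have width at most $L$, and let $a'$ agree with $a$ on $[u,v]$.*

1. *The numbers $\varepsilon_q$, $\varepsilon_q^*$ and $(\alpha_q,\nu)$ are the same for $a$ and $a'$ when $u\le q<v$.*
2. *Apply to $a$ and $a'$ rounds of the same kind whose exponents agree for these $q$. The results agree on $[u+L+2,v-L-2]$, and the first has width at most $L+1$.*
3. *Rounds preserve $z$.*

*Proof.* The numbers in (1) involve only pairs with an endpoint in $\{q,q+1\}$.

For (2), take an unstarred round; the starred case is its mirror image. Let $[i,j]$ meet the smaller interval. If $i>u$, any factor affecting $(i,j)$ reads only entries on which $a$ and $a'$ agree. If $i\le u$, both arrays vanish at all $(i',j)$ with $i'\le u+1$. A round moves left endpoints by at most one, so the entry at $(i,j)$ stays zero. The same observation bounds the width.

The sums in (7) are unchanged when a Toeplitz array is added. Hence rounds commute with adding Toeplitz arrays. Since a round is undone by another round, (3) follows. ∎

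### 3.2 Changing the order

**Lemma 2.** *Let $\rho$ frame $\prec$.*

1. *Let $F$ be a finite set of outer roots. Some convex order framed by $\rho$ agrees with $\prec$ on $F$ and gives every low root of $F$ finitely many predecessors.*
2. *If $\alpha_p$ is low, some convex order framed by $\rho$ has $\alpha_p$ minimal.*

*The mirror statements hold for high roots.*

*Proof.* For (1), we may assume that $F$ contains a low root. By [MT, §2], there is a one-row order $\prec_1$ agreeing with $\prec$ on $F$ and all roots of height at most $l$. Let $W$ be its initial segment ending at the last low root of $F$. This segment precedes $\delta$, so it is finite.

All roots of $W$ are low. Indeed, a root that is not low has the form $\beta+n\delta$, where $\beta$ is not low and has height at most $l$. It lies between $\beta$ and $\delta$, and neither belongs to $W$.

For (2), take $W=\{\alpha_p\}$ instead.

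In both cases $W$ is an inversion set. So there is a generic linear form $\phi$ that is negative on $W$ and positive on all other positive roots. Let $\vartheta$ be the linear form with $\vartheta\big(\overline{(i,j)}\big)=\rho(j)-\rho(i)$.

List $W$ first, in its given order. Then list the other low roots by increasing $\phi/|\vartheta|$, and finally the remaining roots according to $\prec$. Each set $\{\alpha:\alpha\preceq\beta\}$ of the new order is an inversion set, a set $\{\phi+c\vartheta\le0\}$ with $c>0$, or an initial segment of $\prec$. These sets and their complements are closed under addition of roots. So the new order is convex. ∎

### 3.3 The inner part of a module

For $S\subset\mathbb Z$, let $\mathcal X_S$ be the category of finite type modules in which $x$ is bijective on every edge in $S$. Let $\mathcal Y_S$ be the category of those in which $y$ is bijective on every edge outside $S$. Both are closed under extensions.

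**Lemma 3.** *If $X\in\mathcal X_S$ and $Y\in\mathcal Y_S$, then $\operatorname{Ext}^1(X,Y)=\operatorname{Ext}^1(Y,X)=0$.*

*Proof.* Let $Z$ be the image of a map $X\to Y$. In $Z$, the map $x$ is surjective on edges in $S$, and $y$ is injective on the other edges. Hence $\dim Z_{j-1}\ge\dim Z_j$ for all $j$. As $Z$ is finite-dimensional, $Z=0$. For a map $Y\to X$ the inequalities are reversed, with the same conclusion.

Every term of $(\underline{\dim}X,\underline{\dim}Y)$ vanishes. Now apply (4). ∎

Fix a framed order and a block $r$, enumerated as $(i_c)$. For a $\mathbb Z$-graded module $V$, define $G_r(V)$ by placing $V_c$ at each of the vertices $i_c,\dots,i_{c+1}-1$. On edge $i_c$ use the maps of $V$. On an edge $j$ outside the block, use
$$(x,y)=(1,t)\quad\text{if }\rho(j)>r,\qquad (x,y)=(t,1)\quad\text{if }\rho(j)<r.$$
The functor $G_r$ is an exact equivalence onto $\mathcal X_{S_r}\cap\mathcal Y_{S_{r-1}}$. Its inverse contracts the edges outside the block.

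**Lemma 4.** *Let $a$ be finitely supported, and let $T$ be general for $b=b_\lhd(a)$. Let $T^{\rm in}$ be the subquotient of $T$ belonging to the inner pairs.*

1. *We have $T^{\rm in}=\bigoplus_rG_r(V^r)$, where $V^r$ has $x$-type $a^{[r]}$. If $\varepsilon_c(a^{[r]})=0$, then $V^r$ has no head at $c$.*
2. *Suppose that $a$ is supported on inner pairs, and that $q=i_c$ and $q+1=i_{c+1}$ lie in block $r$. Then $\varepsilon_q(b)=\varepsilon_c(a^{[r]})$, and $\tilde e_q,\tilde f_q$ act on $a$ by applying $\tilde e_c,\tilde f_c$ to $a^{[r]}$.*

*Proof.* By (5), the module $L_{i_c,i_d}$ is $G_r$ of the $x$-string $(c,d)$. For $r<r'$, the image of $G_r$ lies in $\mathcal X_{S_r}$ and the image of $G_{r'}$ lies in $\mathcal Y_{S_r}$. Lemma 3 therefore gives the direct sum. Each $V^r$ is filtered by $x$-strings in reverse lexicographic order, so its $x$-type is $a^{[r]}$.

Now work in a large finite interval. Choose the lift so that the pairs of block $r$ come first among the inner pairs. These pairs form a positive system of type $A$. Replace their order by a convex order on this subsystem beginning with $\beta=(i_c,i_{c+1})$.

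The resulting order $\lhd'$ is reached by braid and commutation moves within the subsystem. So the datum changes only by the transition map of the subsystem, applied to $a^{[r]}$. By (K2) for the subsystem, the new multiplicity of $\beta$ is $\varepsilon_c(a^{[r]})$, and $\tilde e_c,\tilde f_c$ change only this multiplicity.

Neither $T^{\rm in}$ nor $L_\beta$ changes. If the new multiplicity is zero, (K3) gives $\operatorname{Hom}(T^{\rm in},L_\beta)=0$. Since $L_\beta$ is $G_r$ of the simple module at $c$, this proves (1).

In (2), the root $\beta$ is simple. The pairs $\unlhd'\beta$ form an inversion set containing $\beta$, so they can be reordered convexly with $\beta$ first. All the others have multiplicity zero, so the datum is unchanged by (K1). Now apply (K2). ∎

Let $S\ne\mathbb Z$ be $l$-periodic, and let $\lambda$ be a partition. Define an infinite-dimensional $\mathbb Z$-graded module $C(S,\lambda)$ by placing $\bigoplus_i\mathbb C[t]/(t^{\lambda_i})$ at every vertex, with
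$$(x,y)=(1,t)\quad\text{on edges in }S,\qquad (x,y)=(t,1)\quad\text{on the other edges}.$$
Its $x$-type $\tau(S,\lambda)$ is the Toeplitz array of $\lambda$ placed on the ordered set $\mathbb Z\setminus S$. That is, a part $k$ contributes the strings from each element of $\mathbb Z\setminus S$ to the $k$-th next one.

**Lemma 5.** *In Lemma 4, suppose that $a$ agrees on $[u,v]$ with an array whose $r$-th block array is the Toeplitz array of $\lambda$. Let $N\ge\max(1,\lambda_1)$.*

1. *The modules $G_r(V^r)$ and $C(S_r,\lambda)$ are isomorphic on the vertices $[u+l(N+1),v-l(N+1)]$.*
2. *Their $x$-types agree on $[u+l(2N+2),v-l(2N+2)]$.*

*Proof.* Write $V=V^r$. Let $[c_0,c_1]$ index the elements of block $r$ in $[u,v]$. For $c$ in this range, $\dim V_c=|\lambda|$ and $x^NV_c=0$.

For $c_0\le c<c_1$, formula (7) gives $\varepsilon_c(a^{[r]})=0$. So $V_c=xV_{c-1}+yV_{c+1}$ by Lemma 4. Iterating and using $xy=yx$, we get
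$$V_c=x^NV_{c-N}+yV_{c+1}=yV_{c+1}\qquad(c_0+N\le c<c_1).$$
Thus $y$ is bijective there.

For $c_0+N\le c\le c_1-N$ and $k\le N$, the rank of $t^k=y^kx^k$ on $V_c$ equals the rank of $x^k$. This rank is $\sum_i\max(\lambda_i-k,0)$, so $t$ has Jordan type $\lambda$. Identifying these spaces $V_c$ by means of $y$ proves (1).

The strings of $C(S_r,\lambda)$ have length at most $lN$. So, for either module, a string meeting the interval in (2) cannot reach an end of the interval in (1). The multiplicities of such strings are determined by the restriction in (1). ∎

**Lemma 6.** *If an affine element $b$ has zero real Lusztig datum for $\prec$, then $\mathbf m(b)=\sum_{r<l}\tau(S_r,\lambda_{S_r}(b))$, where $\rho$ is the full framing.*

*Proof.* Put $S=S_r$. Consider the affine modules of dimension $k\delta$ in which $x$ is bijective on edges in $S$, $y$ is bijective on the other edges, and $t$ has one Jordan block at each vertex. They form a nonempty open set.

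After trivializing $l-1$ of the bijections, such a module is a regular nilpotent matrix together with an invertible element of its centralizer. So this open set is irreducible. Its points are indecomposable and have $x$-type $\tau(S,(k))$.

A submodule of dimension $\mu$ satisfies
$$\gamma_S(\mu)=\sum_{j\in S}(\mu_{j-1}-\mu_j)=\sum_{j\notin S}(\mu_j-\mu_{j-1}),$$
with both sums taken over one period. All terms are $\le0$. Hence $\gamma_S(\mu)<0$ unless $\mu\in\mathbb N\delta$. These modules are therefore $\gamma_S$-cores, and their closure is $I(\gamma_S,k)$. Now apply (K4). ∎

## 4. Proof of Theorem A

The reduction to imaginary data by Saito reflections is a device of [TW, MT]. We apply it to finite approximations and control the boundary with Lemma 1.

An *approximation* of $a\in\mathcal B$ is a sequence $a^n\to a$ of finitely supported arrays of uniformly bounded width. The truncations $a^J$ give examples. Put $b^n=b_\lhd(a^n)$. We first prove:

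$(*)$ *The arrays $\mathbf m(b^n)=R(a^n)$ converge to an array $\Psi(a)\in\mathcal B$ with $z(\Psi(a))=z(a^{[g]})$.*

Once $(*)$ is known for all approximations, interleaving two of them shows that the limit does not depend on the choice.

### Step 1. The moves

Let $F$ be the finite set of images of the outer pairs in the supports of the $a^n$. We use the following moves on the data $(\prec,\rho,a,(a^n))$.

**Move 0.** Replace $\prec$ by another order framed by $\rho$ with the same restriction to $F$. Lifts can be chosen to agree on the supports, so the $b^n$ are unchanged by (K1).

**Move 1.** Suppose that $\alpha_p$ is outer and minimal. Put $\epsilon=a_{p,p+1}$. In all the arrays, delete the entries $(q,q+1)$ with $q\equiv p$. Then transport the arrays, the framing and the order by $s_p$, making $\alpha_p$ maximal.

The permutation $s_p$ is increasing on each block. So it carries a lift to a lift, once the pairs $(q,q+1)$ are moved to the end, and it leaves the block arrays unchanged.

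The pairs $(q,q+1)$ are mutually orthogonal and form an initial segment of $\lhd$. By (K2), the move replaces $b^n$ by
$$\prod_{q\equiv p}\sigma_q\prod_{q\equiv p}\tilde e_q^{\max}\,b^n.$$
Operators at distinct vertices $q\equiv p$ commute and do not alter one another's exponents. So this operation consists of three rounds.

**Move 1\*.** This is the mirror image of Move 1, for $\alpha_p$ outer and maximal.

**Move 2.** Suppose that $F=\emptyset$, and that $p=i_c$ and $p+1=i_{c+1}$ lie in block $r$. Put $\epsilon=\varepsilon_c(a^{[r]})$. Replace $b^n$ by $\prod_{q\equiv p}\tilde e_q^{\max}b^n$.

By Lemma 4(2), this applies a round to the $r$-th block array of $a^n$. Apply the corresponding round to $a^{[r]}$. By Lemma 1, the new sequence approximates the new periodic array.

### Step 2. The effect of a move on the limit

Suppose that $(*)$ holds after a move, for the new array $a'$, with limit $\Psi'(a')$. We claim that it holds before the move. This is clear for Move 0.

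To undo Move 1, first apply $\prod\sigma_q^*$. This consists of two rounds whose exponents are read from the new $x$-type. Then apply $\prod\tilde f_q^{\,a^n_{q,q+1}}$. Move 1\* is undone in the mirror fashion, and Move 2 is undone by a single round.

In each of these rounds, the exponent at $q$ stabilizes as $n\to\infty$ to a value independent of $q$. By Lemma 1, the original $x$-types converge to a periodic array $\Psi(a)$, obtained from $\Psi'(a')$ by the limiting rounds. Lemma 1(3) shows that neither side of $z(\Psi(a))=z(a^{[g]})$ changes. This proves the claim.

Applying Lemma 1 in the forward direction also gives:

$(**)$ *The array $\Psi(a)$ determines both $\Psi'(a')$ and the integer $\epsilon$, which is $\varepsilon_p(\Psi(a))$ or $\varepsilon_p^*(\Psi(a))$. The pair $(a',\epsilon)$ determines $a$.*

### Step 3. Reduction to Toeplitz blocks

By Lemma 2(1) and Move 0, we may assume that the low roots of $F$ lie in a finite initial segment of low roots. A minimal root is simple, so finitely many Moves 1 remove them all. The remaining roots of $F$ stay high. The mirror procedure removes these, and we reach $F=\emptyset$.

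Suppose that some $a^{[r]}$ is not Toeplitz. Then $\varepsilon_c(a^{[r]})>0$ for some $c$. Otherwise, by (7), each sum $\sum_{n\ge k}a^{[r]}_{c,c+n}$ would be weakly increasing in $c$. It is also periodic in $c$, hence constant, and $a^{[r]}$ would be Toeplitz.

Block $r$ must contain at least two residues, so $i_c\not\equiv i_{c+1}$. If $i_{c+1}>i_c+1$, the simple root with index $i_c$ is outer. By Lemma 2(2) and Move 0, we can apply Move 1 or 1\* to it. This increases $i_c$ by one, fixes $i_{c+1}$, and leaves the block arrays unchanged. Repeat until $i_{c+1}=i_c+1$, and then apply Move 2.

This procedure lowers the total length per period of the segments in the block arrays. After finitely many repetitions, all block arrays are Toeplitz.

### Step 4. The Toeplitz case

Assume that $F=\emptyset$ and that $a^{[r]}$ is the Toeplitz array of $\lambda^r$ for each $r$. Then $T=T^{\rm in}$, so Lemmas 4 and 5 give
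$$\mathbf m(b^n)\longrightarrow\Psi(a)=\sum_{r=1}^g\tau(S_r,\lambda^r). \tag{8}$$
The last summand is the Toeplitz array of $\lambda^g$. The others vanish on pairs whose left endpoint lies in block $g$. Hence $z(\Psi(a))=\lambda^g$, which completes the proof of $(*)$.

More generally, pairs with left endpoint in block $r$ receive contributions only from the summands of index at least $r$. So (8) determines $\lambda^g,\lambda^{g-1},\dots,\lambda^1$ successively.

### Step 5. Conclusion

*Part 1.* Suppose that two arrays have the same image under $\Psi$. Apply the same moves to both, using the union of their sets $F$, until both are in the Toeplitz case. By $(**)$, their images remain equal and their integers $\epsilon$ coincide. The final arrays are equal by Step 4, so the original arrays are equal by $(**)$.

Thus $\Psi$ is injective. It preserves weights because $R$ does. Each weight occurs only finitely often in $\mathcal B$, so $\Psi$ is bijective.

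*Part 2.* By (6), $M(b^n)_A=\Phi(R(a^n))_A$. Formula (1) involves only entries whose right endpoint lies in a fixed finite interval. So this value stabilizes to $\Phi(\Psi(a))_A$. Bijectivity follows from part 1 and the Naito–Sagaki–Saito theorem.

*Part 3.* For the full framing, all block arrays are Toeplitz, so Move 2 is not needed. Formula (2) identifies affine Lusztig data with the arrays satisfying $a^{[l]}=0$.

Let $b$ and $b'$ correspond to the arrays before and after a move. By (K1) and (K2),
$$b=b',\qquad b=\tilde f_p^{\,\epsilon}\sigma_p^*b',\qquad\text{or}\qquad b=(\tilde f_p^*)^{\epsilon}\sigma_pb'.$$
By (K5), $\mathbf m(b)$ is obtained from $\mathbf m(b')$ by the rule that produces $\Psi(a)$ from $\Psi'(a')$. It therefore suffices to treat the Toeplitz case. There, Lemma 6 and (8) give $\Psi(a)=\mathbf m(b)$.

*Part 4.* We count how much the interval of agreement shrinks at each end.

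- A reflection changes the length of a pair by at most $2$. So the first and last $N$ roots have height less than $2N$, and $a$ has width at most $lN$. Truncation costs $lN$.
- We reach the Toeplitz case by $N$ Moves 1 and $2N$ Moves 1\*. Each costs $1$.
- Lemma 5 costs $l(2N+2)$.
- Undoing the moves takes $9N$ rounds, on periodic arrays of width at most $(l+9)N$. Each round costs at most $(l+9)N+2$.

Since $l\ge2$ and $N\ge1$, the total is at most
$$lN+3N+l(2N+2)+9N\big((l+9)N+2\big)\le65lN^2.$$
So $R(a^J)$ agrees with $\mathbf m(b)$ on $[u,v]$, and (1) gives the result. ∎

## 5. Proof of Theorem B

### 5.1 BZ data as dimensions of solution spaces

For a finite type module $X$ and a set $A\subset\mathbb Z$, consider the map
$$D_A:\bigoplus_pX_p\longrightarrow\bigoplus_{j\in A}X_j\oplus\bigoplus_{j\notin A}X_{j-1}.$$
Its component at edge $j$ sends $\xi$ to $x\xi_{j-1}-\xi_j$ if $j\in A$, and to $y\xi_j-\xi_{j-1}$ otherwise. Write $H^0_A(X)$ and $H^1_A(X)$ for its kernel and cokernel. A short exact sequence of modules gives a six-term exact sequence, and
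$$\dim H^0_A(X)-\dim H^1_A(X)=\theta_A(\underline{\dim}X).$$

To compute these spaces for $L_{ij}$, cut it at the interior edges where the map used by $D_A$ vanishes. A piece $(i',j')$ contributes one dimension to $H^0_A$ if $i'\notin A$ and $j'\in A$. It contributes one dimension to $H^1_A$ if $i'\in A$ and $j'\notin A$. There are no other contributions.

**Lemma 7.** *Suppose that $\theta_S$ is weakly increasing along a convex order $\lhd$.*

1. *If $i,j\notin S$, then $L_{ij}\in\mathcal X_S$. If $i,j\in S$, then $L_{ij}\in\mathcal Y_S$.*
2. *Otherwise, $x\ne0$ on the interior edges of $L_{ij}$ that lie in $S$, and $y\ne0$ on the other interior edges.*

*Proof.* Use (5) and the identity
$$\theta_S(i,k)-\theta_S(k,j)=2[k\in S]-[i\in S]-[j\in S].\qquad∎$$

It follows that, for a general module $T$ of a finite type element $b$ and for any $S$,
$$\dim H^0_S(T)=\max_{\operatorname{Pol}(b)}\theta_S. \tag{9}$$
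This is a form of a result of [BK, Sa]. To see it, order the roots by the slope $\theta_S/\mathrm{ht}$, breaking ties by a generic slope. By Lemma 7, $H^0_S(L_{ij})=0$ when $\theta_S(i,j)\le0$. When $\theta_S(i,j)=1$, the space $H^0_S(L_{ij})$ is a line and $H^1_S(L_{ij})=0$. Now (9) follows from (K3), the exact sequences, and (K1).

If $\mathbb Z_{\le u}\subset A\subset\mathbb Z_{<v}$, every element of $H^0_A(X)$ vanishes at the vertices $\le u$ and $\ge v-1$. Thus $H^0_A(X)$ is the space of solutions on the vertices $u,\dots,v-1$ with
$$\xi_u=\xi_{v-1}=0. \tag{10}$$

### 5.2 A finite model

Let $b$ be the affine element of Theorem B. Choose a convex order with its full framing, and let $a$ be the array (2). Let $T$ be general for $b_\lhd(a^J)$.

We will use only finitely many Maya diagrams and a fixed finite window of vertices. We take $J$ large relative to these. By Theorem A, (6) and (9), for each of these diagrams,
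$$\dim H^0_A(T)=-M_A. \tag{11}$$

The module $T$ has a filtration with the following *layers*.

**Real layers.** For each real root $\beta$ with $c_\beta>0$, there is a layer built from the $L_{ij}$ with $\overline{(i,j)}=\beta$. It is a direct sum of these modules. Indeed, distinct translates are orthogonal, and a lift may order them either way without changing the modules. By (K3), there are no nonzero maps between them in either direction. By (4), there are no nonsplit extensions between them and no self-extensions. We give this layer the *length* $\mathrm{ht}\,\beta$.

**Imaginary layers.** For each $r<l$, there is the layer $G_r(V^r)$. By Lemma 5, it is isomorphic to $C(S_r,\lambda_{S_r}(b))$ on the window. Its *length* is $l$ times the largest part of $\lambda_{S_r}(b)$.

The lengths of all the layers sum to at most $h$. On the window, a layer of length $n$ is killed by $x^n$ and $y^n$. Hence $x^h=y^h=0$ on $T$ within the window.

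### 5.3 Proof of part 1

Let $S$ be an $l$-core or the complement of one. The sets $\{n:i+nl\in S\}$, for $i\in\mathbb Z$, are nested half-lines. So the terms in
$$\bar\theta_S\big(\overline{(i,j)}\big)=\sum_n\theta_S(i+nl,j+nl)$$
are either all $\ge0$ or all $\le0$.

Choose $\prec$ so that $\{\bar\theta_S>0\}$ is a terminal segment, for example by ordering roots by slope. The preimage of this segment is terminal for $\lhd$. The form $\theta_S$ is $\ge0$ on the preimage and $\le0$ off it. By (9), and by (K1) in both types,
$$\dim H^0_S(T)=\sum_{i<j}a_{ij}\max(0,\theta_S(i,j))=\max_{\operatorname{Pol}(b)}\bar\theta_S.$$
The sum has finitely many nonzero terms, all lying in $J$ when $J$ is large.

If $S$ is a core, then $S=S^{u,v}$. If $S$ is the complement of a core, every $\xi\in H_S^0(T)$ satisfies
$$\xi_u=y^h\xi_{u+h}=0,\qquad \xi_{v-1}=x^h\xi_{v-1-h}=0,$$
and vanishes beyond these vertices. By (10), $H^0_S(T)=H^0_{S^{u,v}}(T)$. In both cases, (11) gives the stated formula.

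Let $(\omega_p)$ be the basis dual to the affine simple roots. For $w$ in the affine Weyl group, the core $w\mathbb Z_{\le p}$ gives the form $-w\omega_p$, and its complement gives $w\omega_p$. These forms generate the Weyl chambers and their negatives. The support function of $\operatorname{Pol}(b)$ is linear on each of these cones, and their union is dense [BKT, §1]. So the values determine the polytope. ∎

### 5.4 Proof of part 2

Order the roots by the slope $\gamma_S/\mathrm{ht}$, breaking ties by a generic slope. Then $S=S_r$ for some $r<l$, and $\theta_S$ is weakly increasing along the lift. For a module $Z$, put
$$\partial(Z)=\dim H^0_A(Z)+\dim H^0_{(A\setminus P)\cup Q}(Z)-\dim H^0_{A\setminus P}(Z)-\dim H^0_{A\cup Q}(Z).$$
By (11), the right side of (3) is $\partial(T)$.

**Step 1. Removing the roots with $\theta_S\neq0$.** The filtration gives a submodule $T^+$, a subquotient $T^0$ and a quotient $T^-$, according to the sign of $\theta_S$.

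Let $A'$ be any of the four diagrams. Then
$$A'\setminus S\subset\mathbb Z_{\le u}\cup Q,\qquad S\setminus A'\subset P\cup\mathbb Z_{\ge v}.$$
These two sets are at distance greater than $h$ from each other.

Let $L_{ij}$ occur in $T^+$. Then $i\notin S$, $j\in S$ and $j-i\le h$. By Lemma 7, its cut points for $A'$ lie in the symmetric difference of $A'$ and $S$. A piece $(i',j')$ contributing to $H^1_{A'}$ would therefore have $i'\in A'\setminus S$ and $j'\in S\setminus A'$. The distance condition rules this out. So $H^1_{A'}(T^+)=0$.

In the same way, a piece of $T^-$ contributing to $H^0_{A'}$ would have $i'\in S\setminus A'$ and $j'\in A'\setminus S$. So $H^0_{A'}(T^-)=0$.

The exact sequences now give
$$\dim H^0_{A'}(T)=\theta_{A'}(\underline{\dim}T^+)+\dim H^0_{A'}(T^0).$$
The first term is linear in the indicator of $A'$, so it cancels in $\partial$. Hence $\partial(T)=\partial(T^0)$.

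**Step 2. Splitting $T^0$.** By Lemmas 7 and 3, $T^0=X\oplus Y$, where $X$ is filtered by the layers in $\mathcal X_S$ and $Y$ by the layers in $\mathcal Y_S$. The imaginary layer of index $r'$ belongs to $X$ if $r'\le r$, and to $Y$ if $r'>r$.

On $X$, define an operator $\zeta$ of degree $-1$ to be $x^{-1}$ on edges in $S$ and $y$ on the other edges. It respects the filtration. Within the window, it acts on the layers as follows.

- On a real layer of length $n$, we have $\zeta^n=0$.
- On the imaginary layer of index $r'<r$, it acts by $t$ on the edges in $S_{r'}\setminus S$, and by $1$ elsewhere. Every period contains such an edge. So $\zeta^n=0$, where $n$ is the length of the layer.
- On the layer $C(S,\lambda)$, it is bijective.

The lengths sum to at most $h$. Hence $\zeta^h$ and $\zeta^{2h}$ both have rank $|\lambda|$ on each graded piece in the window. As in Fitting's lemma, we get there
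$$X=X^{\rm nil}\oplus X^{\rm inv},\qquad X^{\rm nil}=\ker\zeta^h,\quad X^{\rm inv}=\operatorname{im}\zeta^h.$$

Both summands are stable under $x$ and $y$. To check this, let $\eta$ be $tx$ on edges in $S$ and $x$ on the other edges. Then $\eta\zeta=\zeta\eta=t$, so both summands are stable under $\zeta$, $\eta$ and $t$. Outside $S$ we have $(x,y)=(\eta,\zeta)$. On $S$ the map $\zeta$ is bijective, and $(x,y)=(\zeta^{-1},t\zeta)$.

The summand $X^{\rm inv}$ lies in the filtration step whose top layer is $C(S,\lambda)$, and it projects onto that layer. By dimension, $X^{\rm inv}\cong C(S,\lambda)$ on the window.

On $Y$, define an operator $\zeta'$ of degree $1$ to be $x$ on edges in $S$ and $y^{-1}$ on the other edges. On an imaginary layer of index $r'>r$, it acts by $t$ on the edges in $S\setminus S_{r'}$, and by $1$ elsewhere. The same count gives $(\zeta')^h=0$ on the window.

**Step 3. The nilpotent summands contribute zero.** Put $p=\max P$. All four diagrams agree with $S$ on the edges $p+1,\dots,p+h$.

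On $X^{\rm nil}$, the equations at these edges are $\xi_{j-1}=\zeta\xi_j$. They force $\xi_p=0$, impose no condition on $\xi_{p+h}$, and determine the intermediate values. So the solution space is the product of two spaces:

- the solutions on the vertices $\le p$ with $\xi_p=0$;
- the solutions on the vertices $\ge p+h$.

The first does not depend on whether $Q$ is added, and the second does not depend on whether $P$ is removed. Thus $\partial(X^{\rm nil})=0$. The mirror argument, using $\zeta'$, gives $\partial(Y)=0$.

**Step 4. The remaining summand.** On $C(S,\lambda)$, the equation at an edge $j$ with $u<j<v$ is
$$
\begin{cases}
\xi_{j-1}=t\xi_j&\text{if } j\in P\text{ and }P\text{ is removed},\\
\xi_j=t\xi_{j-1}&\text{if } j\in Q\text{ and }Q\text{ is added},\\
\xi_j=\xi_{j-1}&\text{otherwise}.
\end{cases}
$$
Since $P$ lies to the left of $Q$, a solution is determined by $\xi_p$. Each of $\xi_u$ and $\xi_{v-1}$ equals $t^k\xi_p$ if the diagram is modified on that side, and equals $\xi_p$ otherwise.

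The boundary conditions (10) therefore force $\xi_p=0$ for $A$, $A\setminus P$ and $A\cup Q$. For $(A\setminus P)\cup Q$, they say exactly that $t^k\xi_p=0$. Consequently,
$$\partial(T)=\dim\ker\Big(t^k\text{ on }\bigoplus_i\mathbb C[t]/(t^{\lambda_i})\Big)=\sum_i\min(k,\lambda_i).\qquad∎$$

**Example.** Take $l=2$ and $\alpha_0\prec\delta\prec\alpha_1$, so that $S_1=2\mathbb Z$. The two elements with zero real datum and partitions $(3,1)$ and $(2,2)$ have the same undecorated polytope, with vertices $0$, $2\alpha_0$, $2\alpha_0+2\delta$ and $4\delta$. By Theorem B(1), their BZ data agree on all $2$-cores. Formula (3) with $k=2$ separates them, giving $3$ and $4$ respectively.

## References

[A+] S. Allen, J. Isaac, C. Moscariello, R. Muth, B. D. Uwase, L. Walton, *Kleshchev multipartitions, affine Mirković–Vilonen polytopes, and representations of KLR algebras in type $A_1^{(1)}$*, arXiv:2606.00421.

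[BDKT] P. Baumann, T. Dunlap, J. Kamnitzer, P. Tingley, *Rank 2 affine MV polytopes*, arXiv:1202.6416.

[BK] P. Baumann, J. Kamnitzer, *Preprojective algebras and MV polytopes*, arXiv:1009.2469.

[BKT] P. Baumann, J. Kamnitzer, P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014); arXiv:1110.3661.

[BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Parametrizations of canonical bases and totally positive matrices*, Adv. Math. 122 (1996), 49–149.

[BG] T. Bozec, S. Gaussent, *Mirković–Vilonen polytopes and masures*, J. Lie Theory 33 (2023), 719–746.

[CB] W. Crawley-Boevey, *On the exceptional fibres of Kleinian singularities*, Amer. J. Math. 122 (2000), 1027–1037.

[Ka] J. Kamnitzer, *Mirković–Vilonen cycles and polytopes*, Ann. of Math. 171 (2010), 245–294.

[KS] M. Kashiwara, Y. Saito, *Geometric construction of crystal bases*, Duke Math. J. 89 (1997), 9–36.

[LTV] B. Leclerc, J.-Y. Thibon, E. Vasserot, *Zelevinsky's involution at roots of unity*, J. Reine Angew. Math. 513 (1999), 33–51.

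[Lu1] G. Lusztig, *Canonical bases arising from quantized enveloping algebras*, J. Amer. Math. Soc. 3 (1990), 447–498.

[Lu2] G. Lusztig, *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991), 365–421.

[Mu] D. Muthiah, *Double MV cycles and the Naito–Sagaki–Saito crystal*, arXiv:1108.5404.

[MT] D. Muthiah, P. Tingley, *Affine PBW bases and affine MV polytopes*, arXiv:1609.06613.

[NSS1] S. Naito, D. Sagaki, Y. Saito, *Toward Berenstein–Zelevinsky data in affine type A, I: Construction of affine analogs*, arXiv:1009.4526.

[NSS2] S. Naito, D. Sagaki, Y. Saito, *Toward Berenstein–Zelevinsky data in affine type A, part II: Explicit description*, arXiv:1101.3621.

[NSS3] S. Naito, D. Sagaki, Y. Saito, *Toward Berenstein–Zelevinsky data in affine type A, part III: Proof of the connectedness*, arXiv:1203.6468.

[Sa] Y. Saito, *Mirković–Vilonen polytopes and a quiver construction of crystal basis in type A*, arXiv:1010.0086.

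[TW] P. Tingley, B. Webster, *Mirković–Vilonen polytopes and Khovanov–Lauda–Rouquier algebras*, arXiv:1210.6921.
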